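\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Jl}{J^{\mathrm{long}}}
\newcommand{\Jc}{J^{\mathrm{cut}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[A short proof of a Lieb-Robinson bound]{A short proof of a Lieb-Robinson bound\\ for the Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faupin, Lemm and Sigal proved a Lieb-Robinson bound for the Bose-Hubbard model with long-range hopping, for states in which the region between the two observables is empty or almost empty. We derive it from the Schur test, Duhamel's formula and an exponential weight placed on a single particle. When the region is empty, the argument also doubles the time interval and gives the optimal power of the distance.
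\end{abstract}

\maketitle

\section{Introduction}

A local disturbance of a quantum lattice system needs time to be felt far away. For spin systems, Lieb and Robinson \cite{LR} made this precise by showing that commutators of local observables are small outside a cone in space-time. Their velocity is proportional to the norms of the interaction terms. For bosons these norms are infinite, and one looks instead for bounds that hold on a class of initial states.

Schuch, Harrison, Osborne and Eisert \cite{SHOE} bounded the speed at which bosons enter an empty region. Faupin, Lemm and Sigal \cite{FLS} then proved a commutator bound for observables on opposite sides of such a region, allowing the hopping to decay only polynomially. Their proof constructs smooth propagation observables, expands their commutators with the Hamiltonian to high order, and iterates the resulting integral inequalities. This gives a bound on particle transport, which is adapted to annuli and applied several times in succession.

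In this paper we give a direct proof of their theorem. We delete from the Hamiltonian the long bonds and the bonds that cross the middle of the empty region. The long bonds have small norm, and each particle is exponentially unlikely to reach the others. The evolved state therefore changes little, while the two observables now commute exactly. The complete argument is in Sections \ref{sec:fact} and \ref{sec:main}.

\subsection{Model and main result}

Let $\Lambda\subset\R^d$ be a finite or infinite set whose points are at mutual distances at least $1$. On the bosonic Fock space $\cF=\bigoplus_{n\ge0}\cF_n$ over $\ell^2(\Lambda)$, consider
\begin{equation}\label{eq:H}
H=-\sum_{x,y\in\Lambda}J_{xy}b_x^*b_y+\frac g2\sum_{x\in\Lambda}n_x(n_x-1)-\mu N .
\end{equation}
Here $n_x=b_x^*b_x$, $N=\sum_xn_x$, the matrix $J$ is Hermitian, and $g,\mu\in\R$. We assume throughout that, for some real $p\ge1$,
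\begin{equation}\label{eq:kappa}
\kappa_p:=\sup_{x\in\Lambda}\sum_{y\in\Lambda}|J_{xy}|\,|x-y|^p<\infty .
\end{equation}
We put $\kappa:=\kappa_1\le\kappa_p$ and fix a velocity $c>\kappa$. The letter $C$ denotes constants that depend only on $p$, $c$ and upper bounds for $\kappa_p$ and $(c-\kappa)^{-1}$.

We write $A_t=e^{-itH}Ae^{itH}$. For $X\subset\R^d$, the space $\cF$ is the tensor product of the Fock spaces over $\ell^2(\Lambda\cap X)$ and $\ell^2(\Lambda\setminus X)$. An operator is \emph{localized in $X$} if it acts on the first factor only or, equivalently, if it commutes with $b_x$ and $b_x^*$ for all $x\in\Lambda\setminus X$.

In all that follows, $R>0$ and $X,Y\subset\R^d$ are nonempty sets with
\[
\dist(X,Y)\ge2R .
\]

\begin{theorem}[Lieb-Robinson bound]\label{thm:main}
Let $A$ and $B$ be bounded operators that commute with $N$ and are localized in $X$ and $Y$, respectively. Let $\varphi\in\cD(N^{1/2})$ satisfy
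\begin{equation}\label{eq:empty}
n_x\varphi=0\qquad\text{for all }x\in\Lambda\setminus(X\cup Y).
\end{equation}
Then, for $|t|\le R/c$,
\begin{equation}\label{eq:main}
\big|\langle\varphi,[A_t,B]\varphi\rangle\big|\le C|t|R^{1-p}\,\|A\|\,\|B\|\,\langle\varphi,N\varphi\rangle .
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{FLS} is the case
\begin{equation}\label{eq:balls}
X=\{|x|<b\},\qquad Y=\{|x|\ge2\rho-b\},\qquad R=\rho-b,
\end{equation}
with $p$ an integer and $0\le t\le R/(2c)$. The condition $\rho>(1+\delta_0)b$ imposed there is not needed. We prove Theorem \ref{thm:main} in Section \ref{sec:main}.

\subsection{Discussion and earlier work}

Split the lattice into
\[
\Lambda_<:=\{x\in\Lambda:\dist(x,X)<R\},\qquad\Lambda_>:=\Lambda\setminus\Lambda_< ,
\]
and write $\cF=\cF_<\otimes\cF_>$ accordingly. In the case \eqref{eq:balls}, $\Lambda_<$ is the ball of radius $\rho$ in $\Lambda$. The next statement, obtained on the way to \eqref{eq:main}, therefore contains \cite[Theorem 1.2]{FLS}.

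\begin{theorem}[Local approximation]\label{thm:loc}
For $A$, $\varphi$ and $t$ as in Theorem \ref{thm:main}, there is an operator $\tilde A_t$, localized in $\Lambda_<$ and independent of $\varphi$, such that
\[
\big|\langle\varphi,(A_t-\tilde A_t)\varphi\rangle\big|\le C|t|R^{1-p}\,\|A\|\,\langle\varphi,N\varphi\rangle .
\]
\end{theorem}

The results of \cite{FLS} were extended to general regions and long-range interactions in \cite{SZ,LRSZ}, and to bounds in terms of the density in \cite{LRZ}. These works also rely on smooth propagation observables, and we know of no earlier proof of \eqref{eq:main} that avoids them. Lemm and Rubiliani \cite{LeRu} and Elgart and Lemm \cite{EL} recently found simplified approaches to a different bound, due to Kuwahara, Vu and Saito \cite{KVS}. That bound concerns finite-range hopping and states of bounded density, and its velocity grows with time. The paper \cite{EL} also treats particle transport for long-range hopping.

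Each of our ingredients has a history. The comparison with a decoupled dynamics is taken from \cite{FLS}. The observation that density interactions play no role in transport bounds appears in \cite{SHOE}. Conjugation by an exponential weight is the method of Combes and Thomas \cite{CT}. It gives velocity bounds for one or a few particles in \cite{CJWW,SW} and for macroscopic transport in \cite{FLSZ}, and exponentially weighted number operators are used in \cite{EL}. Separating short and long bonds at an adjustable length is standard for long-range spin systems \cite{FGCG,MKN}. What we add is that these tools, applied to one particle at a time, decouple the dynamics in norm with an error that already has the size required in \eqref{eq:main}.

\subsection{Generalizations}

A different choice of the two parameters in the proof gains a power of $R$.

\begin{theorem}[Optimal decay]\label{thm:sharp}
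If $p>1$, then Theorems \ref{thm:main} and \ref{thm:loc} hold with $R^{-p}$ in place of $R^{1-p}$. In Theorem \ref{thm:main} this power cannot be improved.
\end{theorem}

For fixed $\langle\varphi,N\varphi\rangle$, this gives a linear light cone as soon as $p>1$, whereas \eqref{eq:main} needs $p>2$. If $|J_{xy}|\lesssim|x-y|^{-\alpha}$, the condition is $\alpha>d+1$, which is the threshold for free particles \cite{Tran}. The proof is in Appendix \ref{app:sharp}.

The method also covers unbounded observables and states that violate \eqref{eq:empty}. Define
\begin{equation}\label{eq:h}
h(x):=\min\{R,\dist(x,X\cup Y)\}.
\end{equation}
This function is bounded and $1$-Lipschitz, and it vanishes on $X\cup Y$. Let $\bar N:=N+1$. As in \cite{FLS}, an operator $A$ has \emph{degree at most} $\nu_A\in\mathbb N_0$ if
\[
\tn{A}_k:=\max_{m=0,\dots,k+1}\big\|\bar N^{m/2}A\bar N^{-(m+\nu_A)/2}\big\|<\infty\qquad\text{for all }k\in\mathbb N_0 .
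\]

\begin{theorem}[General observables and states]\label{thm:gen}
Let $A$ and $B$ be self-adjoint, of degrees at most $\nu_A$ and $\nu_B$, and localized in $X$ and $Y$, respectively. Put
\[
M:=\bar N^{\nu_A+\nu_B}\Big(\bar N+\sum_{x\in\Lambda\setminus(X\cup Y)}h(x)^{p-1}n_x\Big).
\]
For $|t|\le R/(2c)$ there is an operator $\tilde A_t$ localized in $\Lambda_<$ such that, for every $\varphi\in\cD(N^{(1+\nu_A+\nu_B)/2})$, in the sense of quadratic forms,
\begin{align*}
\big|\langle\varphi,[A_t,B]\varphi\rangle\big|&\le C|t|R^{1-p}\,\tn{A}_0\,\tn{B}_{\nu_A}\,\langle\varphi,M\varphi\rangle,\\
\big|\langle\varphi,(A_t-\tilde A_t)\varphi\rangle\big|&\le C|t|R^{1-p}\,\tn{A}_0\,\langle\varphi,M\varphi\rangle .
\end{align*}
\end{theorem}

In the case \eqref{eq:balls} we have $h(x)\le\min(|x|,2\rho-|x|)$ outside $X\cup Y$. Since also $\tn{A}_0\le\tn{A}_{\nu_B}$, this contains \cite[Theorem 1.4]{FLS}. The proof is in Appendix \ref{app:gen}.

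\subsection{Factorization of the dynamics}

Theorems \ref{thm:main} and \ref{thm:loc} follow in a few lines from a statement that involves no observables.

\begin{theorem}[Factorization]\label{thm:fact}
There is a Hamiltonian $\tilde H=H_<\otimes\one+\one\otimes H_>$, obtained from $H$ by deleting hopping terms, such that
\begin{equation}\label{eq:fact}
\big\|(e^{itH}-e^{it\tilde H})\psi\big\|\le C|t|R^{1-p}\,n\,\|\psi\|
\end{equation}
for all $|t|\le R/c$, all $n\ge0$ and all $\psi\in\cF_n$ satisfying \eqref{eq:empty}.
\end{theorem}

The transport bound of \cite{FLS} controls probabilities by $R^{1-p}$, and hence amplitudes only by $R^{(1-p)/2}$. To reach \eqref{eq:main}, that proof must find a small factor on both sides of a matrix element, and so must follow the state forward in time, through $A$, and back. In \eqref{eq:fact} the full power comes from a single forward evolution. This shortens the proof and explains the longer time interval.

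\section{Proof of Theorem \ref{thm:fact}}\label{sec:fact}

\subsection{An exponential weight on one particle}

We regard $\cF_n$ as the space of symmetric functions in $\ell^2(\Lambda^n)$, and make all estimates on the larger space. If $K$ is a bounded operator on $\ell^2(\Lambda)$, then $K_j$ denotes $K$ acting on the variable $x_j$. Put
\[
H(K):=V-\sum_{j=1}^nK_j,\qquad V(x_1,\dots,x_n):=g\sum_{i<j}\delta_{x_ix_j}-\sum_{j=1}^n(\mu+J_{x_jx_j}).
\]
For self-adjoint $K$, the operator $H(K)$ is self-adjoint on $\cD(V)$. Since the diagonal of $J$ is now part of $V$, from here on $J$ denotes the off-diagonal part. Thus $H=H(J)$ on $\cF_n$.

We use the Schur test in the following form: if $|K_{xy}|\le k_{xy}=k_{yx}$, then $\|K\|\le\sup_x\sum_yk_{xy}$. For parameters $L,\lambda>0$, define
\begin{equation}\label{eq:omega}
\omega:=\sup_{x}\sum_{y:\,|x-y|\le L}|J_{xy}|\big(e^{\lambda|x-y|}-1\big)\le\kappa\lambda e^{\lambda L}.
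\end{equation}
The inequality holds because $e^z-1\le ze^z$.

\begin{lemma}\label{lem:CT}
Let $K$ be Hermitian, with $|K_{xy}|\le|J_{xy}|$ for all $x,y$ and $K_{xy}=0$ for $|x-y|>L$. Then, for $1\le j\le n$ and $r,r',s\in\R$,
\[
\big\|\chi_{h(x_j)\ge r'}\,e^{isH(K)}\,\chi_{h(x_j)\le r}\big\|\le e^{\omega|s|-\lambda(r'-r)},
\]
where $h$ is given by \eqref{eq:h} and $\chi$ denotes an indicator function.
\end{lemma}

\begin{proof}
The multiplication operator $G=e^{\lambda h(x_j)}$ is bounded and has a bounded inverse. It commutes with $V$ and with $K_i$ for $i\ne j$. Hence
\[
GH(K)G^{-1}=H(K)-E_j,\qquad E_{xy}=K_{xy}\big(e^{\lambda(h(x)-h(y))}-1\big).
\]
Since $h$ is $1$-Lipschitz, the Schur test gives $\|E\|\le\omega$. The Dyson series for a bounded perturbation of a unitary group then gives
\[
\big\|Ge^{isH(K)}G^{-1}\big\|=\big\|e^{is(H(K)-E_j)}\big\|\le e^{\omega|s|}.
\]
Finally, $\|\chi_{h(x_j)\ge r'}G^{-1}\|\le e^{-\lambda r'}$ and $\|G\chi_{h(x_j)\le r}\|\le e^{\lambda r}$.
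\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:fact}}

Write
\[
J=\Jl+\Jc+\tilde J .
\]
Here $\Jl$ contains the entries with $|x-y|>L$, and $\Jc$ contains the remaining entries with one index in $\Lambda_<$ and the other in $\Lambda_>$. Let $\tilde H$ act as $H(\tilde J)$ on each $\cF_n$. None of its terms couples $\Lambda_<$ to $\Lambda_>$, so it has the form $H_<\otimes\one+\one\otimes H_>$.

If $x\in\Lambda_<$ and $y\in\Lambda_>$, then $\dist(x,Y)\ge R$ and $\dist(y,X)\ge R$. If in addition $|x-y|\le L$, it follows that $h(x),h(y)\ge R-L$. Together with the Schur test, this gives
\begin{equation}\label{eq:pieces}
\|\Jl\|\le\kappa_pL^{-p},\qquad\|\Jc\|\le\kappa,\qquad\Jc=\chi_{h\ge R-L}\,\Jc\,\chi_{h\ge R-L}.
\end{equation}

Let $\psi\in\cF_n$ satisfy \eqref{eq:empty}. Then $\psi$ is supported in $(X\cup Y)^n$, so $\psi=\chi_{h(x_j)\le0}\,\psi$ for each $j$. Duhamel's formula, \eqref{eq:pieces} and Lemma \ref{lem:CT} with $K=\tilde J$ yield
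\begin{align}
\big\|(e^{itH}-e^{it\tilde H})\psi\big\|
&\le|t|\sup_{|s|\le|t|}\sum_{j=1}^n\big\|(\Jl_j+\Jc_j)e^{is\tilde H}\psi\big\|\notag\\
&\le|t|\,n\,\Big(\kappa_pL^{-p}+\kappa\,e^{\omega|t|-\lambda(R-L)}\Big)\|\psi\| .\label{eq:master}
\end{align}

It remains to choose the parameters. Fix $\varepsilon>0$ such that $v:=\kappa e^{\varepsilon}<c$, for instance by $e^\varepsilon=2c/(c+\kappa)$, and take
\begin{equation}\label{eq:param}
L=R^{1-1/p},\qquad\lambda=\varepsilon/L .
\end{equation}
Then $L^{-p}=R^{1-p}$ and $\lambda R=\varepsilon R^{1/p}$, and \eqref{eq:omega} reads $\omega\le\lambda v$. For $|t|\le R/c$ we obtain
\[
e^{\omega|t|-\lambda(R-L)}\le e^{\varepsilon}\,e^{-\varepsilon(1-v/c)R^{1/p}}\le CR^{1-p},
\]
because $R^{p-1}e^{-aR^{1/p}}$ is bounded on $(0,\infty)$ for each $a>0$. This proves \eqref{eq:fact}.\qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:loc}}\label{sec:main}

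Put $\tilde A_t:=e^{-it\tilde H}Ae^{it\tilde H}$. This operator acts only on $\cF_<$, and $B$ acts only on $\cF_>$. Hence $[\tilde A_t,B]=0$.

The operators $A_t$, $\tilde A_t$ and $B$ preserve each $\cF_n$, and the components $\varphi_n$ of $\varphi$ satisfy \eqref{eq:empty}. Since $\langle\varphi,N\varphi\rangle=\sum_nn\|\varphi_n\|^2$, it is enough to treat $\varphi\in\cF_n$.

If $\psi,\psi'\in\cF_n$ satisfy \eqref{eq:empty}, then Theorem \ref{thm:fact}, applied to each of them, gives
\begin{align}
\big|\langle\psi,(A_t-\tilde A_t)\psi'\rangle\big|
&=\big|\langle e^{itH}\psi,Ae^{itH}\psi'\rangle-\langle e^{it\tilde H}\psi,Ae^{it\tilde H}\psi'\rangle\big|\notag\\
&\le C|t|R^{1-p}\,n\,\|A\|\,\|\psi\|\,\|\psi'\| .\label{eq:approx}
\end{align}
The choice $\psi=\psi'=\varphi$ proves Theorem \ref{thm:loc}. Since $B$ is localized in $Y$, the vectors $B\varphi$ and $B^*\varphi$ also satisfy \eqref{eq:empty}. So \eqref{eq:approx} applies to both terms in
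\begin{equation}\label{eq:comm}
\langle\varphi,[A_t,B]\varphi\rangle=\langle\varphi,(A_t-\tilde A_t)B\varphi\rangle-\langle B^*\varphi,(A_t-\tilde A_t)\varphi\rangle ,
\end{equation}
and Theorem \ref{thm:main} follows.\qed

\appendix

\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

For $R<2$ we have $R^{1-p}\le2R^{-p}$, and there is nothing to prove. For $R\ge2$ we choose the parameters in \eqref{eq:master} in the manner of the Fuk-Nagaev inequality \cite{FN}. Let $q=\min(p,2)$ and $\delta=1-\kappa/c$, and take
\[
\lambda=\frac{(p+1)\log R}{\delta R},\qquad L=\frac{(q-1)\,\delta R}{2(p+1)} .
\]
Then $L^{-p}\le CR^{-p}$ and $e^{\lambda L}=R^{(q-1)/2}\le R$. Since $e^z-1\le z+z^qe^z$ for $z\ge0$, we have $\omega\le\kappa\lambda+\kappa_p\lambda^qe^{\lambda L}$. For $|t|\le R/c$ it follows that
\begin{align*}
\omega|t|-\lambda(R-L)&\le-\lambda\delta R+\lambda L+c^{-1}\kappa_pR\lambda^qe^{\lambda L}\\
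&\le-p\log R+CR^{-(q-1)/2}(\log R)^q\le-p\log R+C .
\end{align*}
Thus \eqref{eq:master} gives \eqref{eq:fact} with $R^{-p}$ in place of $R^{1-p}$, and Section \ref{sec:main} applies unchanged.

For optimality, let $\Lambda=\{x,y\}$ with $|x-y|=2R\ge1$, and let $J_{xy}=J_{yx}=(2R)^{-p}$. Then $\kappa\le\kappa_p=1$, so we may take $c=2$. Let $X=\{x\}$, $Y=\{y\}$, $A=\min(n_x,1)$ and $B=\min(n_y,1)$, and let $\varphi=(\delta_x+\delta_y)/\sqrt2\in\cF_1$. In terms of Pauli matrices on $\cF_1$, we have $H=-(2R)^{-p}\sigma_1-\mu$, $A=\frac12(1+\sigma_3)$, $B=\frac12(1-\sigma_3)$ and $\sigma_1\varphi=\varphi$. Hence
\[
\big|\langle\varphi,[A_t,B]\varphi\rangle\big|=\tfrac12\big|\sin\big(2t(2R)^{-p}\big)\big| ,
\]
which is comparable to $|t|R^{-p}$ for all $|t|\le R/2$.\qed

\section{Proof of Theorem \ref{thm:gen}}\label{app:gen}

For general states we estimate both sides of each matrix element, as is done in \cite{FLS}. The only dynamical input is still Lemma \ref{lem:CT}. We keep the parameters \eqref{eq:param} and the operators $\tilde H$ and $\tilde A_t$, and set
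\[
H':=H(\tilde J+\Jc),\qquad\eta:=R^{(1-p)/2},\qquad\gamma:=\tfrac14(1-v/c).
\]
For $r\in\R$ define
\[
N_r:=\sum_{x:\,h(x)\ge r}n_x,\qquad[\psi]_r:=\|N_r^{1/2}\psi\|+\eta\|\bar N^{1/2}\psi\| .
\]
In terms of the components $\psi_n\in\cF_n$,
\begin{equation}\label{eq:Nr}
\|N_r^{1/2}\psi\|^2=\sum_n\sum_{j=1}^n\|\chi_{h(x_j)\ge r}\,\psi_n\|^2 .
\end{equation}

\medskip\noindent\textbf{Step 1.} We record how the evolutions, the observables and the deleted bonds behave in these norms.

Let $H^\sharp$ be $H'$ or $\tilde H$. We claim that
\begin{equation}\label{eq:a}
[e^{isH^\sharp}\psi]_{r'}\le C[\psi]_r\qquad\text{if }r'\ge r+v|s|+\gamma R-L .
\end{equation}
For such $r'$, the bound in Lemma \ref{lem:CT} is at most $e^{\varepsilon-\varepsilon\gamma R^{1/p}}\le C\eta$. Splitting $\psi_n$ according to whether $h(x_j)\ge r$, we get
\[
\|\chi_{h(x_j)\ge r'}\,e^{isH^\sharp}\psi_n\|\le\|\chi_{h(x_j)\ge r}\,\psi_n\|+C\eta\|\psi_n\| .
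\]
Squaring and summing over $j$ and $n$ proves \eqref{eq:a}, since $H^\sharp$ commutes with $N$.

If $r>0$, then $N_r$ involves no site of $X\cup Y$, so $N_r^{1/2}$ commutes with $A$ and $B$ as well as with $N$. Therefore
\begin{equation}\label{eq:b}
[\bar N^{k/2}A\psi]_r\le\tn{A}_k\,[\bar N^{(k+\nu_A)/2}\psi]_r\qquad(r>0,\ k\in\mathbb N_0),
\end{equation}
and likewise for $B$.

Finally, \eqref{eq:pieces}, \eqref{eq:Nr} and the Cauchy-Schwarz inequality give
\begin{align}
|\langle\psi,(H-H')\psi'\rangle|&\le\kappa_p\,\eta^2\,\|N^{1/2}\psi\|\,\|N^{1/2}\psi'\|,\label{eq:c1}\\
|\langle\psi,(H'-\tilde H)\psi'\rangle|&\le\kappa\,[\psi]_{R-L}\,[\psi']_{R-L}.\label{eq:c2}
\end{align}

\medskip\noindent\textbf{Step 2.} Put $S(\psi):=[\bar N^{\nu_A/2}\psi]_{\gamma R}$. We show that
\begin{equation}\label{eq:form}
\big|\langle\psi,(A_t-\tilde A_t)\psi'\rangle\big|\le C|t|\,\tn{A}_0\,S(\psi)\,S(\psi')
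\end{equation}
for $\psi,\psi'\in\cD(N^{(1+\nu_A)/2})$. Both sides are continuous on this domain, so we may assume that $\psi$ and $\psi'$ have finitely many nonzero components.

Let $(H_0,H_1)$ be either $(H',H)$ or $(\tilde H,H')$, and set
\[
W:=H_1-H_0,\qquad Q_s:=e^{-i(t-s)H_0}Ae^{i(t-s)H_0}e^{isH_1}.
\]
The operators $W$ and $A$ are bounded on each $\cF_n$. Differentiating $\langle e^{isH_1}\psi,Q_s\psi'\rangle$ in $s$, we obtain
\begin{multline}\label{eq:duh}
\big\langle\psi,\big(e^{-itH_1}Ae^{itH_1}-e^{-itH_0}Ae^{itH_0}\big)\psi'\big\rangle\\
=i\int_0^t\Big(\langle Q_s\psi,We^{isH_1}\psi'\rangle-\langle e^{isH_1}\psi,WQ_s\psi'\rangle\Big)\,ds .
\end{multline}

For the pair $(H',H)$, conservation of $N$ gives
\[
\eta\|N^{1/2}e^{isH}\psi\|\le S(\psi),\qquad\eta\|N^{1/2}Q_s\psi\|\le\tn{A}_0\,S(\psi).
\]
The same bounds hold for $\psi'$. By \eqref{eq:c1}, the integrand has modulus at most $C\tn{A}_0S(\psi)S(\psi')$.

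For the pair $(\tilde H,H')$, let $r_1=2\gamma R+v|s|$ and $r_2=3\gamma R+v|t|$. We have $|s|+|t-s|=|t|$, and the assumption $|t|\le R/(2c)$ gives $4\gamma R+2v|t|\le R$. We may therefore apply \eqref{eq:a}, then \eqref{eq:b}, and then \eqref{eq:a} twice more:
\begin{align*}
[Q_s\psi]_{R-L}&\le C\,[Ae^{i(t-s)\tilde H}e^{isH'}\psi]_{r_2}
\le C\tn{A}_0\,[e^{i(t-s)\tilde H}e^{isH'}\bar N^{\nu_A/2}\psi]_{r_2}\\
&\le C\tn{A}_0\,[e^{isH'}\bar N^{\nu_A/2}\psi]_{r_1}
\le C\tn{A}_0\,S(\psi).
\end{align*}
Also $[e^{isH'}\psi]_{R-L}\le CS(\psi)$ by \eqref{eq:a}. By \eqref{eq:c2}, the integrand obeys the same bound as for the first pair. Adding the two instances of \eqref{eq:duh} proves \eqref{eq:form}.

\medskip\noindent\textbf{Conclusion of the proof.} Since
\[
N_{\gamma R}\le(\gamma R)^{1-p}\sum_{x\in\Lambda\setminus(X\cup Y)}h(x)^{p-1}n_x ,
\]
we have $[\bar N^{(\nu_A+\nu_B)/2}\varphi]_{\gamma R}\le C\eta\,\langle\varphi,M\varphi\rangle^{1/2}$. With \eqref{eq:b} for $B$, this gives
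\[
S(\varphi)\le C\eta\,\langle\varphi,M\varphi\rangle^{1/2},\qquad S(B\varphi)\le C\eta\,\tn{B}_{\nu_A}\langle\varphi,M\varphi\rangle^{1/2}.
\]
As $\eta^2=R^{1-p}$, the second assertion of the theorem follows from \eqref{eq:form} with $\psi=\psi'=\varphi$. The operators $\tilde A_t$ and $B$ act on different tensor factors, and the degree bounds show that both of their products are defined on $\varphi$. Hence \eqref{eq:comm} still holds, and applying \eqref{eq:form} to its two terms proves the first assertion.\qed

\begin{thebibliography}{99}

\bibitem{CJWW} C. Cedzich, A. Joye, A. H. Werner and R. F. Werner, \emph{Exponential tail estimates for quantum lattice dynamics}, arXiv:2408.02108.

\bibitem{CT} J.-M. Combes and L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Commun. Math. Phys. 34 (1973), 251--270.

\bibitem{EL} A. Elgart and M. Lemm, \emph{Lieb-Robinson bounds for Bose-Hubbard Hamiltonians via path expansions}, arXiv:2611.02263.

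\bibitem{FLS} J. Faupin, M. Lemm and I. M. Sigal, \emph{On Lieb-Robinson bounds for the Bose-Hubbard model}, Commun. Math. Phys. 394 (2022), 1011--1037; arXiv:2109.04103.

\bibitem{FLSZ} J. Faupin, M. Lemm, I. M. Sigal and J. Zhang, \emph{Macroscopic suppression of supersonic quantum transport}, arXiv:2503.19788.

\bibitem{FGCG} M. Foss-Feig, Z.-X. Gong, C. W. Clark and A. V. Gorshkov, \emph{Nearly-linear light cones in long-range interacting quantum systems}, Phys. Rev. Lett. 114 (2015), 157201.

\bibitem{FN} D. Kh. Fuk and S. V. Nagaev, \emph{Probability inequalities for sums of independent random variables}, Theory Probab. Appl. 16 (1971), 643--660.

\bibitem{KVS} T. Kuwahara, T. V. Vu and K. Saito, \emph{Effective light cone and digital quantum simulation of interacting bosons}, Nat. Commun. 15 (2024), 2520.

\bibitem{LeRu} M. Lemm and C. Rubiliani, \emph{Lieb-Robinson bounds for Bose-Hubbard Hamiltonians: A review with a simplified proof}, arXiv:2603.26209.

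\bibitem{LRSZ} M. Lemm, C. Rubiliani, I. M. Sigal and J. Zhang, \emph{Information propagation in long-range quantum many-body systems}, arXiv:2303.06506.

\bibitem{LRZ} M. Lemm, C. Rubiliani and J. Zhang, \emph{On the quantum dynamics of long-ranged Bose-Hubbard Hamiltonians}, arXiv:2505.01786.

\bibitem{LR} E. H. Lieb and D. W. Robinson, \emph{The finite group velocity of quantum spin systems}, Commun. Math. Phys. 28 (1972), 251--257.

\bibitem{MKN} T. Matsuta, T. Koma and S. Nakamura, \emph{Improving the Lieb-Robinson bound for long-range interactions}, Ann. Henri Poincar\'e 18 (2017), 519--528.

\bibitem{SHOE} N. Schuch, S. K. Harrison, T. J. Osborne and J. Eisert, \emph{Information propagation for interacting-particle systems}, Phys. Rev. A 84 (2011), 032309.

\bibitem{SW} I. M. Sigal and X. Wu, \emph{On propagation of information in quantum mechanics and maximal velocity bounds}, arXiv:2409.01473.

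\bibitem{SZ} I. M. Sigal and J. Zhang, \emph{On propagation of information in quantum many-body systems}, arXiv:2212.14472.

\bibitem{Tran} M. C. Tran, C.-F. Chen, A. Ehrenberg, A. Y. Guo, A. Deshpande, Y. Hong, Z.-X. Gong, A. V. Gorshkov and A. Lucas, \emph{Hierarchy of linear light cones with long-range interactions}, Phys. Rev. X 10 (2020), 031009.

\end{thebibliography}

\end{document}
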